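\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ha}{\mathcal{H}^2}
\newcommand{\het}{\mathbb{H}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}

\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Chen and Gaspar: the parabolic Allen-Cahn equation on $S^3$ has eternal solutions whose singular limit is a unit-density Brakke flow from a Clifford torus to an equator. We work in a class of functions that are monotone along two rotations. The flow preserves this class, and the simplicity of a first Dirichlet eigenvalue shows that its only nonzero equilibria are the two we wish to connect. This replaces the Willmore conjecture, the Morse index estimates and the classification of ancient gradient flows used in earlier proofs.
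\end{abstract}

\title[From the Clifford torus to an equator]{Rotational monotonicity and Allen-Cahn flows from the Clifford torus to an equator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $W$ be a symmetric double-well potential, for instance $W(u)=(1-u^2)^2/4$. On the round sphere $S^3$, the \emph{parabolic Allen-Cahn equation}
\begin{equation}\label{PAC}
\e\,\partial_t u=\e\Delta u-\frac1\e W'(u) \tag{PAC}
\end{equation}
decreases the energy
\[E_\e(u)=\int_{S^3}\Big(\frac\e2|\nabla u|^2+\frac1\e W(u)\Big).\]
As $\e\downarrow0$, its transition layers move by mean curvature in the sense of Brakke \cite{Brakke}, by work of Ilmanen \cite{Ilmanen} and Tonegawa \cite{T03}. An orbit joining two critical points of $E_\e$ may therefore produce a weak mean curvature flow joining two minimal surfaces.

Chen and Gaspar \cite{CG} carried this out for the Clifford torus and the equator. They take their orbits from the unstable manifold described by Choi and Mantoulidis \cite{CM}. To find where these orbits end, they classify all critical points of low energy, using the Willmore conjecture, proved by Marques and Neves \cite{MN}, the index estimates of Chodosh and Mantoulidis \cite{ChM}, and a rigidity theorem of Hiesmayr \cite{H}. A \L ojasiewicz-Simon inequality and a study of the symmetries of the unstable eigenfunctions then determine the limits. Later work gives Allen-Cahn orbits with prescribed ends \cite{CG2} and extensions to higher dimensions \cite{Chen24,Chen26}. It also rests on a classification of minimal hypersurfaces of low area.

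Here we prove the two main theorems of \cite{CG} without these tools. Let
\[T=\{x\in S^3: x_1^2+x_2^2=x_3^2+x_4^2\},\qquad S=\{x\in S^3: x_1=x_3\},\]
and let $u_T$, $u_S$ be the symmetric critical points of $E_\e$ that vanish on the Clifford torus $T$ and on the equator $S$. Their energies concentrate on these surfaces as $\e\downarrow0$ (Lemma \ref{symmetric}).

\begin{thm}\label{thm1}
For every sufficiently small $\e>0$ there is a solution $u_\e\colon S^3\times\R\to[-1,1]$ of \eqref{PAC} that converges smoothly to $u_T$ as $t\to-\infty$ and to $u_S$ as $t\to+\infty$. Every sequence $\e_j\downarrow0$ has a subsequence along which the measures
\begin{equation}\label{measures}
\mu_{\e,t}=\frac1{2\sigma}\Big(\frac\e2|\nabla u_\e(\cdot,t)|^2+\frac{W(u_\e(\cdot,t))}\e\Big)\,dx
\end{equation}
converge, for all $t\in\R$, to a unit-density Brakke flow $\{\mu_t\}$. This flow converges to $T$ as $t\to-\infty$ and to $S$ as $t\to+\infty$, with multiplicity one, and it is smooth for large $|t|$.
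\end{thm}

For $a\in S^1\times S^1$, let $R_a$ rotate the $(x_1,x_2)$-plane and the $(x_3,x_4)$-plane by the two angles of $a$.

\begin{thm}\label{thm2}
There is a family $\{u_\e(a)\}_{a\in S^1\times S^1}$ of distinct solutions of \eqref{PAC}, continuous and equivariant in $a$, that satisfy the conclusions of Theorem \ref{thm1} along a common subsequence. Their backward limits are $u_T$ and $T$, and their forward limits are $u_S\circ R_a^{-1}$ and $R_a(S)$.
\end{thm}

\subsection*{Outline of the proof}

The derivative of a solution along a Killing field solves the linearized equation. Using this, we define by two sign conditions a convex class $\C$ that contains $u_T$ and $u_S$ and is preserved by \eqref{PAC}. For an equilibrium in $\C$, one such derivative is either zero or a first Dirichlet eigenfunction of a hemisphere. In the first case the equilibrium has the symmetries of $T$. In the second, simplicity of the eigenvalue forces it to have the symmetries of $S$. The eternal solution is a limit of orbits starting on the segment from $u_T$ to $u_S$. The same dichotomy holds for minimal surfaces, and it identifies both ends of the Brakke flow.

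The argument in \cite{CG} gives integrality for almost every time and multiplicity one for large $|t|$. To obtain unit density at intermediate times as well, we add a variant of Huisken's monotonicity formula \cite{Huisken}. No other part of the proof depends on it.

Several ideas are borrowed. The discrete symmetries in $\C$ and the normalization of time by the energy come from \cite{CG}. Comparing angular derivatives with the first eigenfunction of a half-domain is a known route to axial symmetry; see Pacella and Weth \cite{PW}, and Salda\~na and Weth \cite{SW} for rotating planes in parabolic problems. Killing fields in the kernel of the linearization also underlie \cite{H}. Connecting orbits are obtained by a similar limit in the theory of monotone systems \cite{DH}. Sun \cite{Sun} deduced unit density of Allen-Cahn limits from a monotonicity formula, assuming that the initial entropy is less than two.

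\subsection*{Organization}
Section \ref{sec:prelim} contains the convergence theorem we quote and two standard lemmas. Section \ref{sec:gradient} introduces $\C$ and constructs $u_\e$. Section \ref{sec:limit} treats the Brakke flow, and Section \ref{sec:proof} assembles the proofs.

\subsection*{Notation}
The following symbols are fixed throughout.
\begin{center}
\begin{tabular}{ll}
$\het$ & the odd increasing solution of $\het''=W'(\het)$ with $\het(\pm\infty)=\pm1$.\\[2pt]
$2\sigma$ & the energy $\int_{-1}^1\sqrt{2W}$ of $\het$.\\[2pt]
$|\Sigma|$ & the area of $\Sigma$; thus $|S|=4\pi$ and $|T|=2\pi^2$.\\[2pt]
$Q$ & the function $x_1^2+x_2^2-x_3^2-x_4^2$.\\[2pt]
$s$ & the isometry $s(x)=(x_3,x_4,x_1,x_2)$.\\[2pt]
$K_b$ & the Killing field $x_2\,b-\langle b,x\rangle e_2$, for $b\in e_2^\perp\subset\R^4$.
\end{tabular}
\end{center}

\section{Preliminaries}\label{sec:prelim}

\subsection{The Allen-Cahn equation and its singular limit}

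As in \cite{CG}, the potential $W$ is smooth, even and nonnegative, vanishes exactly at $\pm1$, and satisfies $W''(\pm1)>0$, $W''(0)<0$ and $W'<0$ on $(0,1)$. The equilibria of \eqref{PAC} are the solutions of
\begin{equation}\label{AC}
\e^2\Delta u=W'(u).\tag{AC}
\end{equation}
A smooth initial datum with values in $[-1,1]$ gives a solution of \eqref{PAC} for all $t\geq0$, again with values in $[-1,1]$. For fixed $\e$, all derivatives of such solutions are uniformly bounded for $t\geq1$. Since $\frac d{dt}E_\e(u)=-\int\e|\partial_tu|^2$, the limit set as $t\to+\infty$ is nonempty, connected, and made of solutions of \eqref{AC}. For an eternal solution the same holds as $t\to-\infty$.

We identify a rectifiable varifold with its weight measure. A family of Radon measures $\{\mu_t\}$ on $S^3$ is an \emph{integral Brakke flow} if, for a.e.\ $t$, $\mu_t$ is an integral $2$-varifold with mean curvature $H\in L^2(\mu_t)$, and
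\begin{equation}\label{brakke}
\int\phi\,d\mu_t\,\Big|_{t_1}^{t_2}\leq\int_{t_1}^{t_2}\!\!\int\big(\partial_t\phi-\phi|H|^2+\langle\nabla\phi,H\rangle\big)\,d\mu_t\,dt
\end{equation}
for all $t_1<t_2$ and all smooth $\phi\geq0$. The vector $H$ is then normal to the tangent plane almost everywhere \cite[Chapter 5]{Brakke}. The flow has \emph{unit density} if, for a.e.\ $t$, the multiplicity of $\mu_t$ is one $\mu_t$-a.e.

The only result on singular limits that we need is the general convergence theorem.

\begin{thmA}[\cite{Ilmanen,PP,T03,TT}]
Let $u_j\colon S^3\times\R\to[-1,1]$ solve \eqref{PAC} with $\e=\e_j\downarrow0$, with energies bounded uniformly in $j$ and $t$. After passing to a subsequence:
\begin{enumerate}
\item[(i)] for every $t$, the measures \eqref{measures} converge to a Radon measure $\mu_t$, and $u_j(\cdot,t)$ converges in $L^1$ to a function $\chi_t\in BV(S^3;\{\pm1\})$;
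\item[(ii)] $\{\mu_t\}$ is an integral Brakke flow;
\item[(iii)] for a.e.\ $t$, the multiplicity of $\mu_t$ is odd $\Ha$-a.e.\ on the reduced boundary $\partial^*\{\chi_t=1\}$, and even $\Ha$-a.e.\ elsewhere.
\end{enumerate}
\end{thmA}

Convergence to a Brakke flow is due to Ilmanen, and to Pisante and Punzo on manifolds. Integrality is due to Tonegawa, and (iii) to Takasao and Tonegawa \cite[Theorem 2.3]{TT}. These last two are local results, written for the flat metric. We quote them on $S^3$, as is done in \cite{CG,Chen24,Chen26}.

\subsection{Minimal surfaces and symmetric solutions}

The first lemma is a familiar consequence of Allard's theorem; compare \cite[Appendix A]{MN} and the proof of \cite[Lemma 5.8]{CM}.

\begin{lem}\label{regularity}
Let $\mu$ be a stationary integral $2$-varifold in $S^3$ of mass at most $2\pi^2$. Suppose that $\mu$ and a nonconstant $\chi\in BV(S^3;\{\pm1\})$ are related as in {\rm(iii)}. Then $\mu=\Ha\llcorner\Sigma$ for a closed, connected, embedded minimal surface $\Sigma$, and $\chi$ takes opposite values on the two sides of $\Sigma$.
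\end{lem}

\begin{proof}
The monotonicity formula for the cone over $\mu$ in $\R^4$ bounds every density of $\mu$ by $\mu(S^3)/4\pi<2$. By (iii), $\mu=\Ha\llcorner\partial^*\{\chi=1\}$. So $\chi$ is locally constant off $\supp\mu$ and changes sign across its regular part.

A tangent cone of $\mu$ also has densities less than $2$. By \cite{AA}, its link is a finite geodesic net of multiplicity one whose vertices are triple junctions. If there is a vertex, a small circle around the corresponding ray crosses the cone transversally at exactly three regular points. The supports of the blow-ups of $\mu$ converge to the cone, smoothly near these points by Allard's theorem \cite{Allard}. This gives a loop along which $\chi$ changes sign exactly three times, which is impossible. Hence the link is a single great circle, and $\supp\mu$ is smooth by Allard's theorem. It is connected because each component has area at least $4\pi$.
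\end{proof}

The signed distances to $S$ and $T$ are $d_S=\arcsin\frac{x_1-x_3}{\sqrt2}$ and $d_T=\frac12\arcsin Q$. For $\Sigma\in\{S,T\}$ and $|r|\leq R$, the level set $\{d_\Sigma=r\}$ has area $|\Sigma|A(r)$, where $A=\cos^2r$, $R=\pi/2$ for $S$, and $A=\cos2r$, $R=\pi/4$ for $T$.

\begin{defi}
A function is \emph{$\Sigma$-symmetric} if it equals $f(d_\Sigma)$, with $f$ odd, nondecreasing and $|f|\leq1$.
\end{defi}

For the standard potential the next lemma is well known \cite{CGGM,H}. We include a proof that covers every $W$ above. The uniqueness part is a blow-up argument of the kind used in \cite{Dancer}.

\begin{lem}\label{symmetric}
Let $\Sigma\in\{S,T\}$. For small $\e$, equation \eqref{AC} has exactly one nonzero $\Sigma$-symmetric solution $u_\Sigma$. It satisfies $E_\e(u_\Sigma)\leq2\sigma|\Sigma|$, and its measure \eqref{measures} tends to $\Ha\llcorner\Sigma$ as $\e\downarrow0$.
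\end{lem}

\begin{proof}
Minimize $E_\e$ among functions $f(d_\Sigma)$ with $f$ odd. Replacing $f$ by $\min(|f|,1)$ on $[0,R]$, we may assume $0\leq f\leq1$ there. The minimizer solves \eqref{AC} by symmetric criticality. Its energy is at most $E_\e(\het(d_\Sigma/\e))\leq2\sigma|\Sigma|$, so it is nonzero for small $\e$. On $(0,R)$ we have $\e^2(Af')'=AW'(f)\leq0$, and $Af'$ vanishes at $R$. Thus $f'\geq0$.

Now let $f_\e(d_\Sigma)$ be any nonzero $\Sigma$-symmetric solutions, with $\e\downarrow0$, and put $g_\e(y)=f_\e(\e y)$. A subsequence of $g_\e$ converges in $C^2_{\rm loc}$ to an odd nondecreasing solution of $g''=W'(g)$ with $|g|\leq1$, that is, to $0$ or $\het$. If the limit were $0$, then $g_\e/g_\e'(0)$ would converge to a nonzero solution of $g''=W''(0)g$ that is nonnegative on $(0,\infty)$. There is none, as $W''(0)<0$. Hence $g_\e\to\het$. Together with the upper energy bound, this gives the convergence of the measures.

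Suppose there were two such solutions along a sequence $\e\downarrow0$. Their difference solves $\e^2\Delta w=Vw$, where $V$ is an average of $W''$ between their values. By monotonicity and the previous paragraph, $V>0$ where $|d_\Sigma|\geq L\e$, for some fixed $L$. So $|w|$ attains its maximum where $|d_\Sigma|\leq L\e$. Rescaling $w/\max|w|$, we obtain in the limit a bounded solution $z\not\equiv0$ of $z''=W''(\het)z$ with $z(0)=0$. The Wronskian $z'\het'-z\het''$ is constant and tends to zero at infinity. Therefore $z'(0)=0$ and $z\equiv0$, a contradiction.
\end{proof}

\section{Gradient flows in a monotone class}\label{sec:gradient}

\subsection{Invariance and rigidity}

\begin{defi}
Let $\C$ be the set of measurable functions $v\colon S^3\to[-1,1]$ that are even in $x_2$ and in $x_4$, satisfy $v\circ s=-v$, and obey, as distributions,
\begin{equation}\label{signs}
K_{e_1}v\geq0\ \text{ in }\{x_2>0\},\qquad K_{e_4}v\leq0\ \text{ in }\{x_2>0,\ x_4>0\}.
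\end{equation}
\end{defi}

The set $\C$ is convex and closed in $L^1$. It contains $u_S$ and $u_T$, because
\[K_{e_1}(x_1-x_3)=x_2,\qquad K_{e_4}(x_1-x_3)=0,\qquad K_{e_1}Q=0,\qquad K_{e_4}Q=-4x_2x_4.\]

\begin{lem}\label{invariance}
A solution $u$ of \eqref{PAC} with smooth initial datum in $\C$ remains in $\C$.
\end{lem}

\begin{proof}
The symmetries persist by uniqueness. Killing fields commute with $\Delta$, so each $J=K_bu$ solves
\begin{equation}\label{linear}
\partial_tJ=\Delta J-\e^{-2}W''(u)J.
\end{equation}
Each $K_bu$ is odd in $x_2$, and $K_{e_4}u$ is also odd in $x_4$. Hence the two functions in \eqref{signs} vanish on the boundaries of the respective domains, and the maximum principle preserves their signs.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{rigidity}
Let $v\in\C$, and suppose that either
\begin{enumerate}
\item[(a)] $v$ solves \eqref{AC}, or
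\item[(b)] $v$ equals $1$ and $-1$ on the two sides of a closed, connected, embedded minimal surface $\Sigma$.
\end{enumerate}
Then $v$ is $T$-symmetric or $S$-symmetric. In particular, $v\in\{0,u_T,u_S\}$ in case {\rm(a)} if $\e$ is small, and $\Sigma\in\{T,S\}$ in case {\rm(b)}.
\end{prop}

\begin{proof}
In case (a), put $M=S^3$, $\mathcal L=\Delta-\e^{-2}W''(v)$ and $J_b=K_bv$. In case (b), let $M=\Sigma$, let $\mathcal L$ be its Jacobi operator, and put $J_b=\langle K_b,\nu\rangle$, where $\nu$ is the unit normal pointing into $\{v=1\}$; then $K_bv=2J_b\,\Ha\llcorner\Sigma$. In both cases $\mathcal LJ_b=0$ on $M$, the function $J_b$ is odd in $x_2$, and $J_{e_1}\geq0$ where $x_2>0$. Moreover, $J_b\equiv0$ exactly when $v$ is invariant under the rotations generated by $K_b$.

Suppose that $J_{e_1}\equiv0$. Then $v$ is invariant under rotations of the $(x_1,x_2)$-plane. Since $v\circ s=-v$, it is also invariant under rotations of the $(x_3,x_4)$-plane, and it is an odd function of $Q$. This function is nondecreasing by the second inequality in \eqref{signs}. So $v$ is $T$-symmetric.

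Otherwise, by the strong maximum principle, $J_{e_1}>0$ on some component $\Omega$ of $M\cap\{x_2>0\}$. The boundary of $\Omega$ is smooth: in case (b), the evenness of $v$ gives $\nu\perp e_2$ along $\{x_2=0\}$. All the $J_b$ vanish on $\partial\Omega$. Being positive, $J_{e_1}$ is a first Dirichlet eigenfunction of $\mathcal L$ on $\Omega$, so the Dirichlet kernel is one-dimensional. But $b\mapsto J_b|_\Omega$ maps the three-dimensional space $e_2^\perp$ linearly into this kernel. Hence there is a $2$-plane $P\subset e_2^\perp$ such that, for all $b\in P$, we have $J_b=0$ on $\Omega$, and so on $M$ by unique continuation.

The fields $K_b$ with $b\in P$ generate the rotation group of $P\oplus\R e_2$. Therefore $v=f(\langle x,q\rangle)$, where $q$ is a unit vector orthogonal to $P$ and $e_2$. Since $K_{e_1}v=q_1x_2f'$ is nonzero, and nonnegative for $x_2>0$, we may choose the sign of $q$ so that $q_1>0$ and $f$ is nondecreasing and nonconstant. Then $\int_{S^3}x\,v(x)\,dx$ is a positive multiple of $q$, and $v\circ s=-v$ gives $s(q)=-q$. As $q_2=0$, this means $q=(e_1-e_3)/\sqrt2$. Using $v\circ s=-v$ once more, $f$ is odd. So $v$ is $S$-symmetric.
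\end{proof}

\subsection{The connecting orbit}

From now on $\e$ is so small that Lemma \ref{symmetric} applies and
\begin{equation}\label{levels}
E_\e(u_S)<2\sigma\cdot5\pi<E_\e(u_T)<E_\e(0).
\end{equation}
There are only three equilibria in $\C$, and limit sets are connected. Thus every orbit in $\C$ converges smoothly to one of them as $t\to+\infty$, and also as $t\to-\infty$ if it is eternal.

\begin{prop}\label{orbit}
There is an eternal solution $u_\e$ of \eqref{PAC} in $\C$, with $E_\e(u_\e(\cdot,0))=2\sigma\cdot5\pi$, that converges to $u_T$ as $t\to-\infty$ and to $u_S$ as $t\to+\infty$.
\end{prop}

\begin{proof}
For small $\delta>0$, let $u^\delta$ be the solution with initial datum $(1-\delta)u_T+\delta u_S\in\C$. We claim that it converges to $u_S$. Its energy is less than $E_\e(0)$, so we need only exclude the limit $u_T$.

Consider $\mathcal L=\Delta-\e^{-2}W''(u_T)$ on the hemisphere $\{x_2>0\}$. The function $K_{e_4}u_T$ lies in its Dirichlet kernel and changes sign. So the first Dirichlet eigenfunction $\varphi>0$ satisfies $\mathcal L\varphi=\kappa\varphi$ with $\kappa>0$. Let $y(t)=\int_{\{x_2>0\}}\varphi\,K_{e_1}u^\delta$. The integrand is nonnegative, $y(0)>0$, and \eqref{linear} gives
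\[y'\geq\Big(\kappa-\e^{-2}\sup_{S^3}\big|W''(u^\delta)-W''(u_T)\big|\Big)\,y.\]
If $u^\delta$ converged to $u_T$, then $y$ would stay positive and eventually grow exponentially. But $y$ is bounded. This proves the claim.

By \eqref{levels}, there is a time $t_\delta$ at which $u^\delta$ has energy $2\sigma\cdot5\pi$. Since $u_T$ is an equilibrium, continuous dependence on the initial datum gives $t_\delta\to\infty$ as $\delta\downarrow0$. Along a subsequence, $u^\delta(\cdot,t_\delta+t)$ converges locally smoothly to an eternal solution $u_\e$ in $\C$. Its energy is $2\sigma\cdot5\pi$ at $t=0$ and never exceeds $E_\e(u_T)$. By \eqref{levels}, its backward limit can only be $u_T$, and its forward limit only $u_S$.
\end{proof}

\section{The limit flow and its interfaces}\label{sec:limit}

Given $\e_j\downarrow0$, apply Theorem A to the solutions of Proposition \ref{orbit}, and let $\{\mu_t\}$ be the resulting Brakke flow. Its mass $m(t)=\mu_t(S^3)$ is nonincreasing, $m\leq2\pi^2$, and $m(0)=5\pi$.

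\subsection{Backward and forward limits}

\begin{prop}\label{ends}
As Radon measures, $\mu_t\to\Ha\llcorner T$ when $t\to-\infty$, and $\mu_t\to\Ha\llcorner S$ when $t\to+\infty$.
\end{prop}

\begin{proof}
Suppose that $t_i\to-\infty$ or $t_i\to+\infty$, and that $\mu_{t_i}\to\mu$. Choose $j_i\to\infty$ so fast that $\mu_{\e_{j_i},t_i}\to\mu$ and that the masses of $\mu_{\e_{j_i},t_i\pm1}$ are within $1/i$ of $m(t_i\pm1)$. Theorem A, applied to $u_{\e_{j_i}}(\cdot,t_i+t)$, gives a Brakke flow $\{\tilde\mu_t\}$ with $\tilde\mu_0=\mu$, and functions $\tilde\chi_t$. These belong to $\C$, since $\C$ is closed in $L^1$. They are nonconstant, since $\tilde\chi_t\circ s=-\tilde\chi_t$.

Because $m$ is monotone and bounded, $\tilde\mu_{-1}$ and $\tilde\mu_1$ have the same mass. By \eqref{brakke} with $\phi=1$, we get $H=0$ for a.e.\ $t\in[-1,1]$. Then \eqref{brakke} says that the measures $\tilde\mu_t$ are nonincreasing on $[-1,1]$. Their mass is constant, so they all equal $\mu$. Taking a generic time in $[-1,1]$, we see that $\mu$ and $\tilde\chi_t$ satisfy the hypotheses of Lemma \ref{regularity}. By Proposition \ref{rigidity}(b), $\mu$ is $\Ha\llcorner T$ or $\Ha\llcorner S$. Since $|S|<m(0)<|T|$, it is the former if $t_i\to-\infty$ and the latter if $t_i\to+\infty$. This identifies every subsequential limit.
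\end{proof}

\subsection{Unit density}

We now know that $4\pi\leq m\leq2\pi^2$. Huisken's formula, applied to the associated flow in $\R^4$, only bounds the multiplicity by $2\pi/e$, which exceeds $2$. Adding a constant to a Gaussian kernel lets us use the lower bound on the mass as well.

\begin{prop}\label{density}
An integral Brakke flow $\{\mu_t\}_{t\in\R}$ in $S^3$ with $4\pi\leq\mu_t(S^3)\leq2\pi^2$ for all $t$ has unit density.
\end{prop}

\begin{proof}
Fix $p\in S^3$, $t_0\in\R$ and $\beta_0>0$. The function $r=|x-p|^2/4\in[0,1]$ satisfies $|\nabla r|^2=r(1-r)$ and $\nabla^2r=(\frac12-r)g$, where $g$ is the round metric. Let $\beta(t)$, for $t\leq t_0$, solve
\[\beta'=\lambda\beta,\qquad\lambda=\beta+\tfrac53,\qquad\beta(t_0)=\beta_0.\]
Then $\beta\downarrow0$ as $t\to-\infty$. Put $\xi=\beta r$ and $c=\frac34e^{-1/3}\in(0.5,\,0.54)$, and define
\[F=(1+\beta-\xi)e^{-\xi}+c,\qquad D=e^\xi F,\qquad Y=-\beta'e^{-\xi}\,\nabla r.\]
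Write $\dive$ for the divergence along a tangent plane of $\mu_t$, and $\perp$ for the component normal to that plane. Differentiating, we find
\begin{align*}
\partial_tF&=\beta'e^{-\xi}\big(1-2r-\beta r(1-r)\big),\\
\dive Y&=-\partial_tF-\beta\beta'e^{-\xi}|\nabla^\perp r|^2,\\
\nabla F+Y&=-\beta(2+\beta-\xi+\lambda)e^{-\xi}\,\nabla r.
\end{align*}
Take $\phi=F$ in \eqref{brakke} and add the identity $\int(\dive Y+\langle Y,H\rangle)\,d\mu_t=0$. Since $H$ is normal, completing the square in $H$ bounds the resulting integrand by
\begin{equation}\label{error}
\partial_tF+\dive Y+\frac{|(\nabla F+Y)^\perp|^2}{4F}=\beta'F\,\frac{\beta\,|\nabla^\perp r|^2B}{D^2},
\end{equation}
where
\[B=\frac{(2+\beta-\xi+\lambda)^2}{4\lambda}-D=\frac{(\xi-\frac13)^2}{4\lambda}+1-ce^\xi.\]

Taylor's formula at $\xi=\frac13$ gives $ce^\xi\geq\frac12+\frac34\xi+\frac14(\xi-\frac13)^2$ for $\xi\geq0$, because $c>\frac12$. As $\lambda>1$, it follows that
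\[B\leq\tfrac12\big(1-\tfrac32\xi\big),\qquad D\geq\beta+\tfrac32-\tfrac14\xi.\]
So \eqref{error} is nonpositive where $\xi\geq\frac23$. Where $\xi\leq\frac23$ we have $D\geq\beta+\frac43$. There, the nonnegative numbers $(1+\frac32\beta)r$, $1-r$ and $1-\frac32\xi$ add up to $2$, so their product is at most $\frac8{27}$. Since $|\nabla^\perp r|^2\leq r(1-r)$, we conclude that \eqref{error} is everywhere at most $\gamma(\beta)\beta'F$, where
\[\gamma(\beta)=\frac4{27}\,\frac{\beta}{(1+\frac32\beta)(\beta+\frac43)^2},\qquad\int_0^\infty\gamma\,d\beta=\frac4{27}(1-\log2)<\log1.047.\]

By Gronwall's inequality, $\int F\,d\mu_{t_0}\leq1.047\int F\,d\mu_t$ for all $t<t_0$. As $t\to-\infty$, $F$ tends uniformly to $1+c$. The two mass bounds now give
\[\frac1{4\pi}\int\big(1+\beta_0(1-r)\big)e^{-\beta_0|x-p|^2/4}\,d\mu_{t_0}\leq1.047\,(1+c)\,\frac\pi2-c<1.993.\]
Suppose that $\mu_{t_0}$ has an approximate tangent plane of multiplicity $\theta$ at $p$. Since $\int_{\R^2}e^{-|y|^2/4}dy=4\pi$, the lower limit of the left side as $\beta_0\to\infty$ is at least $\theta$. Hence $\theta<2$, and integrality finishes the proof.
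\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Proposition \ref{orbit} provides $u_\e$, and Theorem A provides the integral Brakke flow $\{\mu_t\}$. By Proposition \ref{ends}, its backward and forward limits are $T$ and $S$, with multiplicity one. Its mass therefore lies in $[4\pi,2\pi^2]$, and it has unit density by Proposition \ref{density}. Finally, its time translates converge to the static smooth flows $T$ and $S$. Brakke's local regularity theorem \cite{Brakke,KT,T14} says that a unit-density flow sufficiently close in measure to a smooth multiplicity one flow is smooth, and smoothly close to it, on a smaller time interval. So the flow is smooth for large $|t|$, and it converges smoothly at both ends.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Set $u_\e(a)(x,t)=u_\e(R_a^{-1}x,t)$. This family is continuous and equivariant in $a$. Along the subsequence of Theorem \ref{thm1}, its measures converge to $(R_a)_\#\mu_t$. The rotations $R_a$ preserve $u_T$ and $T$, and they carry the forward limits to $u_S\circ R_a^{-1}$ and $R_a(S)$. The solutions are distinct, even up to time translation, because $u_S\circ R_a^{-1}$ is positive exactly on the open hemisphere centered at $R_a(e_1-e_3)/\sqrt2$, and this point determines $a$.
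\end{proof}

\subsection*{Final remarks}
The proof is short because it never leaves $\C$. For the same reason, it does not recover the classification of all critical points of energy less than $E_\e(u_T)$, which is an intermediate result of \cite{CG}, or the connections to arbitrary equators found in \cite{CG2}. Proposition \ref{density}, on the other hand, uses no symmetry. It applies to every integral Brakke flow in $S^3$ from a Clifford torus to an equator.

\end{document}
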